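# The Optimal Sample Complexity of Algorithmic Price Discrimination

Claude

*Autonomous unpublished manuscript*

## Abstract

Cummings, Devanur, Huang and Wang (SODA 2020) showed that an intermediary can learn an $\varepsilon$-optimal market segmentation from $\tilde O(T^8\varepsilon^{-12})$ samples per type, for $T$ buyer types with MHR-like distributions on $V$ values. We determine the sample complexity in their model up to an absolute constant. For all $T,V\ge2$ it is
$$\Theta\big(\min\{\varepsilon^{-4},\,V^2\varepsilon^{-2}\}\log^2(V/\varepsilon)\big)$$
per type. The algorithm solves one linear program on the empirical distributions.

The exponent 4 is caused by the error that the model allows in the seller's beliefs. If the seller knows the distributions, or maximizes empirical revenue, then $O(\varepsilon^{-3}\log(1/\varepsilon))$ samples per type suffice. For the informed seller and $V=\Omega(1/\varepsilon)$ this is also optimal, including the logarithm.

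## 1. Model and results

### 1.1 The model

We follow [CDHW, Section 3], which extends the model of Bergemann, Brooks and Morris [BBM]. Values and prices lie in $P=\{h,2h,\dots,1\}$, where $h=1/V$. A buyer has a type $t\in[T]$, drawn from a known prior $\tau$, and a value $v\sim F_t$. Fix $\lambda\in[0,1]$. The sale probability, revenue, consumer surplus and objective at price $p$ are
$$q_t(p)=\Pr_{F_t}[v\ge p],\qquad R_t(p)=p\,q_t(p),\qquad C_t(p)=\mathbb E_{F_t}(v-p)_+,\qquad U_t=\lambda R_t+(1-\lambda)C_t .$$

A *segment* is a vector $y\in\mathbb R_{\ge0}^T$, with mass $|y|=\sum_t y_t$. All quantities extend linearly to segments; for example, $R_y=\sum_t y_tR_t$. A *monopoly price* of $y$ is a maximizer of $R_y$.

The intermediary announces a *segmentation*, a family of segments $(y_j)$ summing to $\tau$. The seller posts a price $p_j$ in each segment, and the intermediary's payoff is $\sum_jU_{y_j}(p_j)$. Let $\mathrm{OPT}$ be the largest payoff over all segmentations and all choices of monopoly prices. The *loss* is $\mathrm{OPT}$ minus the payoff.

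The intermediary sees $m\ge3$ independent samples from each $F_t$. A seller with *beliefs* $G=(G_t)$ posts monopoly prices computed from $G$. The seller is *$\delta$-accurate* if each $G_t$ is within Kolmogorov distance $\delta$ of $F_t$. The model of [CDHW] allows $\delta$ of order $m^{-1/2}\log(mV)$. We treat $\delta$ and $m$ as separate parameters.

A distribution with monopoly price $r$ is *MHR-like* [CDHW, Definition 3.1] if it satisfies four conditions.

- **(M1)** Revenue is concave in quantile space. That is, for prices $a<b<c$ with $q(a)>q(c)$, the point $(q(b),R(b))$ lies on or above the chord joining the points of $a$ and $c$.
- **(M2)** $R(p)\le\big(1-\frac14(q(p)-q(r))^2\big)R(r)$ for all $p$.
- **(M3)** $q(r)\ge1/e$.
- **(M4)** $R(r)\ge\mathbb E[v]/e$.

As in [CDHW, Appendices C.3 and D], (M1) applies to all prices in $P$.

### 1.2 Previous results

The main theorem of [CDHW] (Theorem 3.2 with their equation (3)) gives loss
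$$O\big(\delta^{1/6}\,T^{2/3}\log^{1/6}V\big)=\tilde O\big(m^{-1/12}T^{2/3}\big)$$
on MHR-like instances. This amounts to $\tilde O(T^8\varepsilon^{-12})$ samples per type. They also show that no finite sample suffices for general distributions. I know of no later improvement, and of no lower bound for MHR-like instances.

For general persuasion problems, Chen and Lin [CL] and Lin and Chen [LC] bound the loss against an approximately optimal receiver. Their bounds require a positive *inducibility gap*: every action must be the best response, by a fixed margin, to some posterior. Here that gap is at most $1/V$ and need not be positive.

### 1.3 New results

Write
$$\Phi=\min\{\sqrt\delta,\;V\delta\},\qquad \Psi=\min\Big\{\Big(\frac{\ln m}{m}\Big)^{1/3},\;\Big(\frac{V\ln m}{m}\Big)^{1/2}\Big\}.$$
All implied constants are absolute, and we have not optimized them.

**Theorem 1 (upper bounds).** Suppose every $F_t$ satisfies (M1)–(M3). For any $\lambda,\tau,T,V$, a polynomial-time algorithm has expected loss

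1. $O(\Phi+\Psi)$ against every $\delta$-accurate seller;
2. $O(\Psi)$ against a seller whose beliefs are the empirical distributions of a fixed number $m'\ge m$ of samples per type, which may overlap with the intermediary's samples;
3. $O(\sqrt\rho+\Psi)$ against every seller, possibly randomized, whose expected revenue is within $\rho$ of the best attainable for the announced segmentation.

The algorithm is given $\delta$ in case 1 and $\rho$ in case 3. The seller may break ties adversarially.

**Theorem 2 (lower bounds).** There are absolute constants $c,m_0,V_0>0$ with the following property. Let $\lambda=0$ and let $\tau$ be uniform on any number $T\ge2$ of types. Then every algorithm has, on some MHR-like instance, expected loss at least

- **(a)** $c\,\Phi$ against some $\delta$-accurate seller, if $V\ge2$ and $0<\delta\le1$;
- **(b)** $c\,(\ln m/m)^{1/3}$ against a seller who knows the true distributions, if $m\ge m_0$ and $V\ge(m/\ln m)^{1/3}$;
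- **(c)** $c\sqrt{V/m}$ against the same seller, if $V_0\le V\le(m/\ln m)^{1/3}$.

These bounds hold for every tie-breaking rule. Part (a) holds even if the algorithm knows the distributions and the seller's beliefs.

**Corollary 3.** Let $\delta=\Theta(m^{-1/2}\log(mV))$, as in [CDHW]. For all $T,V\ge2$ and all $\varepsilon$ below an absolute constant, the number of samples per type needed to guarantee expected loss at most $\varepsilon$ is
$$\Theta\big(\min\{\varepsilon^{-4},V^2\varepsilon^{-2}\}\log^2(V/\varepsilon)\big).$$
The upper bound holds for every $\lambda$, and the lower bound holds for $\lambda=0$.

*Proof.* For this $\delta$ we have $\Psi=O(\Phi)$. By Theorems 1 and 2(a), the minimax loss is $\Theta(\min\{1,\Phi\})$. The threshold for loss $\varepsilon$ is therefore $\delta=\Theta(\max\{\varepsilon^2,\varepsilon/V\})$. Solving for $m$ gives the claim. ∎

For $m\ge m_0$ and $V\ge V_0$, the bound $\Phi+\Psi$ is tight for every $\delta\in[0,1]$, except for a factor of at most $O(\sqrt{\log m})$ in the range of part (c). That gap does not arise in the setting of Corollary 3. We do not study the bandit model of [CDHW].

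**Method.** From [CDHW] we take the idea of making an optimal segmentation robust, and the linear-programming formulation with one segment per price. They perturb each segment towards a single type, and their analysis loses powers of $T$. We instead remove a small fraction of all the types with high monopoly prices, using dyadic thresholds. After this, the revenue that the seller loses by raising the price controls the resulting loss of consumer surplus linearly.

The same inequality controls the sampling error of revenue differences, which gives the cube-root rate. Variance-sensitive estimates of this kind are familiar from revenue maximization [HMR, GHZ].

## 2. A single type

For prices $a\le b$, define the drops in revenue and consumer surplus
$$D(a,b)=R(a)-R(b),\qquad L(a,b)=C(a)-C(b)=\int_a^b\Pr[v>s]\,ds .$$
Then
$$0\le(b-a)\,q(b)\le L(a,b)\le b-a. \tag{1}$$
Throughout, $K=9e^3$.

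**Lemma 4.** Suppose (M1)–(M3) hold with monopoly price $r$.

- **(a)** If $a\le b\le r$, then $K\,(R(b)-R(a))\ge(b-a)(r-a)$.
- **(b)** If $r\le a\le b$, then $K\,D(a,b)\ge L(a,b)^2$.
- **(c)** If $b>r$, then $K\,D(r,b)\ge h^2$.

*Proof.* Put $q^*=q(r)$ and $R^*=rq^*$. We may assume $a<b$.

(a) Let $\Gamma=R^*-R(a)$ and $\Delta=q(a)-q^*$, so that $(r-a)q^*=\Gamma+a\Delta$. By (M2),
$$a\Delta\le2r\sqrt{\Gamma/R^*}\le2\sqrt{\Gamma/q^*}.$$
Also $\Gamma\le\sqrt{\Gamma/q^*}$. Hence $(r-a)q^*\le3\sqrt{\Gamma/q^*}$, and (M3) gives $K\Gamma\ge(r-a)^2$.

Let $g=R(b)-R(a)$. By (M1), $(q(a)-q(b))\Gamma\le\Delta g$; this is trivial if $\Delta=0$ or $b=r$. Since $(b-a)q(b)=g+a(q(a)-q(b))$, we get
$$\Gamma\,(b-a)\,q(b)\le g\,(\Gamma+a\Delta)=g\,(r-a)\,q^*.$$
As $q(b)\ge q^*$, it follows that $g\ge\Gamma(b-a)/(r-a)$, which proves (a).

(b) We have $q(b)\le q^*r/b<q^*$. Applying (M1) to $r,a,b$ and then (M2) gives
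$$D(a,b)\ge\frac{q(a)-q(b)}{q^*-q(b)}\,(R^*-R(b))\ge\tfrac14R^*\,(q(a)-q(b))\,(q^*-q(b)).$$
In particular, $R$ is nonincreasing from $r$ on. So $q(b)\le q(a)a/b\le q^*a/b$, and therefore
$$D(a,b)\ge\tfrac14R^*q^*q(a)\,\frac{(b-a)^2}{b^2}. \tag{2}$$
For real $s\in[a,b)$, let $s^+$ be the least price greater than $s$. Then $\Pr[v>s]=R(s^+)/s^+\le R(a)/s$. By Cauchy–Schwarz,
$$L(a,b)^2\le R(a)^2\,\frac{(b-a)^2}{ab}\le R^*q(a)\,\frac{(b-a)^2}{b^2}\le4e\,D(a,b).$$

(c) By monotonicity it suffices to take $b=r+h$. Then $b\le\min\{2r,1\}$, so $r/b^2\ge1/2$. Now (2) with $a=r$ gives $D(r,b)\ge h^2/(8e^3)$. ∎

## 3. Robust segmentations

Let $r_t$ be the monopoly price of type $t$. The next lemma is the main step.

**Lemma 5 (dyadic thinning).** Let $x$ be a segment of mass 1 with monopoly price $a$. Put $d_t=(r_t-a)_+$ and $W=\sum_tx_td_t$, and suppose $W>0$. Then there is a segment $x'\le x$ such that, for every price $b>a$,
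$$D_{x'}(a,b)\ge\frac{W}{52K}\,\big(L_x(a,b)+h\big).$$

*Proof.* For $u>0$ let $N_u=\{t:d_t<u\}$, and let $x^u$ be the restriction of $x$ to $N_u$. Define
$$u_k=2^{k-1}W,\qquad x'=\sum_{k\ge0}2^{-k-1}x^{u_k}.$$
Clearly $x'\le x$. Fix $b>a$, and abbreviate $L_t=L_t(a,b)$ and $L=L_x(a,b)$.

Call a price $\theta\ge a$ a *pivot* for $u$ if $r_t\le\theta$ for all $t\in N_u$ and $r_t\ge\theta$ for all $t\notin N_u$. Given a pivot, put $p=\min\{b,\theta\}$. We have the identity
$$D_{x^u}(a,b)=D_x(a,p)+\sum_{t\notin N_u}x_t\big(R_t(p)-R_t(a)\big)+\sum_{t\in N_u}x_tD_t(p,b).$$
The first term is nonnegative because $a$ is a monopoly price of $x$. Lemma 4(a) applies to the second term. The third term vanishes if $p=b$, and otherwise Lemma 4(b) applies to it. Thus
$$K\,D_{x^u}(a,b)\ge(p-a)\sum_{t\notin N_u}x_td_t+\sum_{t\in N_u}x_tL_t(p,b)^2. \tag{3}$$
We use (3) with two choices of pivot.

*First choice.* For any $u$, the largest price less than $a+u$ is a pivot. For this pivot, (1) gives $L_t(p,b)\ge L_t-u$. Hence
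$$K\,D_{x^u}(a,b)\ge\sum_{t\in N_u}x_t(L_t-u)_+^2\ge0. \tag{4}$$
Let $k(t)$ be the least $k$ with $d_t<u_k$. Then $u_{k(t)}\le W/2+2d_t$. Note that $2^{-k-1}=W/(4u_k)$. Also $(\ell-u)_+^2\ge4u(\ell-2u)$ for all real $\ell$: the difference is $(\ell-3u)^2$ when $\ell\ge u$, and the right side is negative otherwise.

Average (4) over $k$, keeping only the term $k=k(t)$ for each type $t$. This gives
$$K\,D_{x'}(a,b)\ge W\sum_tx_t\big(L_t-2u_{k(t)}\big)\ge W(L-5W). \tag{5}$$

*Second choice.* For $u=u_0=W/2$ we have $\sum_{t\notin N_u}x_td_t\ge W/2$. In particular, some price is at least $a+W/2$, and the least such price is a pivot. For this pivot, $p-a\ge h$ and $p-a\ge\min\{L,W/2\}$. Use (3) for $k=0$ and the nonnegativity in (4) for $k\ge1$:
$$K\,D_{x'}(a,b)\ge\frac W4\max\big\{h,\ \min\{L,W/2\}\big\}. \tag{6}$$

If $L\ge6W$, then (5) gives $KD_{x'}(a,b)\ge WL/6$. If $L<6W$, then (6) gives $KD_{x'}(a,b)\ge WL/48$. So in both cases $48K\,D_{x'}(a,b)\ge WL$. By (6), also $4K\,D_{x'}(a,b)\ge Wh$. Adding these two inequalities proves the lemma. ∎

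A *scheme* is a segmentation $z=(z_a)_{a\in P}$ with one segment, possibly zero, for each recommended price $a$. Its *nominal value* is $U(z)=\sum_aU_{z_a}(a)$. Merging segments that share a monopoly price shows that $\mathrm{OPT}$ is attained by a scheme that recommends monopoly prices.

For a margin $\alpha>0$, let $s_\alpha(y,a)$ be the least $s\ge0$ such that
$$D_y(a,b)+s\ge\alpha\big(L_y(a,b)+h|y|\big)\qquad\text{for all prices }b>a. \tag{7}$$
As a maximum of linear functions of $y$, it is subadditive and positively homogeneous in $y$. The *defect* of a scheme is $S_\alpha(z)=\sum_as_\alpha(z_a,a)$.

**Proposition 6.** For every $\alpha>0$ there is a scheme $z$ with $U(z)\ge\mathrm{OPT}-52K\alpha$ and $S_\alpha(z)\le K\alpha^2$.

*Proof.* Start from an optimal scheme that recommends monopoly prices. By homogeneity and subadditivity, it suffices to treat one segment $x$ of mass 1 with monopoly price $a$. Use the notation of Lemma 5.

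If $W\le52K\alpha$, set $y=0$. Otherwise set $\eta=52K\alpha/W<1$ and $y=(1-\eta)x+\eta x'$. In the second case, for every $b>a$,
$$D_y(a,b)\ge\eta\,D_{x'}(a,b)\ge\alpha\big(L_x(a,b)+h\big)\ge\alpha\big(L_y(a,b)+h|y|\big).$$
So in both cases $s_\alpha(y,a)=0$ and $\sum_t(x_t-y_t)d_t\le52K\alpha$.

Keep $y$ at the recommended price $a$, and move the remaining mass $x_t-y_t$ of each type $t$ to the recommended price $r_t$. We have $R_t(r_t)\ge R_t(a)$, and $C_t(r_t)\ge C_t(a)-d_t$ by (1). So the nominal value falls by at most $52K\alpha$.

For $b>r_t$, Lemma 4(b) and (c) give
$$D_t(r_t,b)\ge\frac{L_t(r_t,b)^2+h^2}{2K}\ge\alpha\big(L_t(r_t,b)+h\big)-K\alpha^2 .$$
Hence the moved mass has total defect at most $K\alpha^2$. ∎

Condition (7) concerns only price increases. The next lemma shows that this is enough. It needs no assumption on the distributions.

**Lemma 7.** Let $0<\alpha\le1$. Suppose the seller posts $b_a$ in segment $z_a$, with regret $\rho_a=\max_pR_{z_a}(p)-R_{z_a}(b_a)$. Put $\rho=\sum_a\rho_a$. Then
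$$\sum_aU_{z_a}(b_a)\ge U(z)-\frac{S_\alpha(z)+\rho}{\alpha}.$$

*Proof.* Replacing $a$ by $b_a$ lowers revenue by at most $\rho_a$. If $b_a\le a$, consumer surplus does not fall. If $b_a>a$, then $D_{z_a}(a,b_a)\le\rho_a$, so by (7) consumer surplus falls by at most $(s_\alpha(z_a,a)+\rho_a)/\alpha$. Sum over $a$. ∎

## 4. Learning: proof of Theorem 1

A superscript indicates the distributions under which a quantity is computed.

### 4.1 The algorithm

Fix a parameter $0<\gamma\le1/32$, and let $\hat F$ be the empirical distributions. The algorithm outputs a scheme $\hat z$ maximizing
$$U^{\hat F}(z)-\frac{S^{\hat F}_{16\gamma}(z)}{4\gamma}. \tag{8}$$
This is a linear program in the $TV+V$ nonnegative variables $z_{a,t}$ and $s_a$. Its constraints are $\sum_az_a=\tau$ and the fewer than $V^2$ inequalities (7).

### 4.2 Changing the distributions

For distributions $F_t,G_t$ on $P$, let $\xi_t$ be the least nonnegative number such that, for every interval $I$,
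$$G_t(I)\ge(1-\gamma)F_t(I)-\gamma h-\xi_t\quad\text{and}\quad F_t(I)\ge(1-\gamma)G_t(I)-\gamma h-\xi_t. \tag{9}$$
Put $\xi(F,G)=\sum_t\tau_t\xi_t$. This quantity is symmetric in $F$ and $G$.

**Lemma 8.** Let $F$ and $G$ be arbitrary, and let $z$ be a scheme.

- **(a)** For any posted prices, the payoffs under $F$ and $G$ differ by at most $2\gamma+\xi(F,G)$.
- **(b)** If $8\gamma\le\alpha\le1$, then $S^G_{\alpha/2}(z)\le S^F_\alpha(z)+3\,\xi(F,G)$.

*Proof.* (a) By (9), $|F_t(I)-G_t(I)|\le2\gamma+\xi_t$ for every interval $I$. The same bound follows for $R_t(p)$ and for $C_t(p)=\int_p^1\Pr[v>s]\,ds$.

(b) Fix $a<b$, and put $y=z_a$ and $s=s_\alpha^F(y,a)$. Define
$$A=a\sum_ty_tF_t([a,b)),\qquad B=(b-a)\sum_ty_tF_t([b,1]),\qquad L=L^F_y(a,b).$$
Then $D^F_y(a,b)=A-B$. Let $A',B',L'$ be the same quantities under $G$. By (1), $B'\le L'$.

Put $E=\sum_ty_t(\gamma h+\xi_t)$. By (9),
$$A'\ge(1-\gamma)A-E,\qquad B\ge(1-\gamma)B'-E,\qquad L\ge(1-\gamma)L'-E.$$
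By (7), $A\ge B+\alpha L+\alpha h|y|-s$. Combining these inequalities,
$$\begin{aligned}
A'&\ge(1-\gamma)^2(B'+\alpha L')+(1-\gamma)\alpha h|y|-s-3E\\
&\ge B'+(\alpha-4\gamma)\big(L'+h|y|\big)-s-3\sum_ty_t\xi_t .
\end{aligned}$$
The second line uses $B'+\alpha L'\le2L'$ and $\alpha\le1$. Since $\alpha-4\gamma\ge\alpha/2$, we obtain $s^G_{\alpha/2}(y,a)\le s+3\sum_ty_t\xi_t$. Sum over $a$. ∎

**Proposition 9.** Suppose $F$ satisfies (M1)–(M3), and let $\hat F$ and $G$ be arbitrary. If the seller's prices for $\hat z$ have total regret $\rho$ under $G$, then the loss under $F$ is at most
$$2000K\gamma+\frac2\gamma\big(\xi(F,\hat F)+\xi(F,G)+\rho\big).$$

*Proof.* Write $\hat\xi=\xi(F,\hat F)$ and $\xi'=\xi(F,G)$. Let $\Lambda$ be the maximum of (8). Evaluate (8) at the scheme of Proposition 6 with $\alpha=32\gamma$. By Lemma 8,
$$\Lambda\ge\mathrm{OPT}-1664K\gamma-(2\gamma+\hat\xi)-\frac{1024K\gamma^2+3\hat\xi}{4\gamma}.$$

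Next apply Lemma 8 to $\hat z$, first from $\hat F$ to $F$ and then from $F$ to $G$:
$$S^G_{4\gamma}(\hat z)\le S^{\hat F}_{16\gamma}(\hat z)+3\hat\xi+3\xi',\qquad U^G(\hat z)\ge U^{\hat F}(\hat z)-4\gamma-\hat\xi-\xi'.$$
Apply Lemma 7 under $G$ with margin $4\gamma$, and return to $F$ by Lemma 8(a). The true payoff is at least
$$\Lambda-6\gamma-\hat\xi-2\xi'-\frac{3\hat\xi+3\xi'+\rho}{4\gamma}.$$
Substituting the bound on $\Lambda$ finishes the proof. ∎

### 4.3 Sampling error

**Lemma 10.** If $2\Psi\le\gamma\le1/32$, then $\mathbb E\,\xi(F,\hat F)\le2\gamma^2$.

*Proof.* By linearity it suffices to treat one type. Generate its samples from uniform points in $[0,1]$ by the quantile transform. Let $\mu$ be Lebesgue measure and $\hat\mu$ the empirical measure of these points. Intervals of values pull back to intervals of $[0,1]$.

For a fixed interval $I$ and real $\theta$, we have $\mathbb E\,e^{\theta m\hat\mu(I)}\le\exp\big(m\mu(I)(e^\theta-1)\big)$. Taking $\theta=-\gamma$, and then $\theta=\ln(1+\gamma)\ge\gamma(1-\gamma)$, shows that $\mathbb E\,e^{\gamma mX}\le1$ for each of
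$$X=(1-\gamma)\mu(I)-\hat\mu(I)\qquad\text{and}\qquad X=(1-\gamma)\hat\mu(I)-\mu(I).$$
So each of these exceeds $3\ln m/(\gamma m)$ with probability at most $m^{-3}$.

There are at most $m^2$ intervals with distinct endpoints in $\{0,1/m,\dots,1\}$. Up to endpoints, every interval lies between an inner interval of this form (possibly empty) and an outer one, each differing from it in length by at most $2/m$. Hence, with probability at least $1-2/m$, both quantities are at most
$$\frac{3\ln m}{\gamma m}+\frac2m\le\frac{4\ln m}{\gamma m}\le\max\{\gamma^2,\gamma h\}$$
for all intervals at once. The last inequality uses $\gamma\ge2\Psi$.

On this event $\xi_t\le\gamma^2$. Off it $\xi_t\le1$, and $2/m\le\gamma^2$. ∎

**Proof of Theorem 1.** In each case we choose $\gamma$ and take expectations in Proposition 9, using Lemma 10. If the chosen $\gamma$ exceeds $1/32$, the claim is trivial, since the loss is at most 1.

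1. Take $\gamma=2\max\{\Phi,\Psi\}$. Let $G$ be the seller's beliefs, so the regret under $G$ is zero. Interval probabilities under $F_t$ and $G_t$ differ by at most $2\delta$. Hence $\xi(F,G)\le(2\delta-\gamma h)_+\le\gamma^2$.
2. Take $\gamma=2\Psi$, and again let $G$ be the seller's beliefs. Since $\Psi$ decreases in $m$, Lemma 10 also gives $\mathbb E\,\xi(F,G)\le2\gamma^2$. Independence of $G$ and $\hat F$ is not needed.
3. Take $\gamma=2\max\{\sqrt\rho,\Psi\}$ and $G=F$. The bound of Proposition 9 is linear in the regret, so only the expected regret matters.

In each case the expected loss is $O(\gamma)$. ∎

## 5. Lower bounds: proof of Theorem 2

Here the payoff is consumer surplus. Every instance has $\lceil T/2\rceil$ *high* types, each a point mass at 1, and $\lfloor T/2\rfloor$ *low* types. A point mass is MHR-like. The total low mass is at least $1/3$ and at most the total high mass.

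We may choose the parity of $V$. Indeed, an instance on $V-1\ge2$ prices becomes an instance on $V$ prices when all values are multiplied by $(V-1)/V$. This preserves (M1)–(M4) and scales losses by a factor of at least $2/3$. The additional price earns nothing and is never posted.

### 5.1 Inaccurate beliefs: part (a)

Let $V$ be even. At the cost of a constant factor, assume $\delta\le1/16$.

Give each low type $q(p)=\min\{1,\,1/p-1\}$, so that $R(p)=\min\{p,1-p\}$. Its monopoly price is $1/2$, with sale probability 1 and revenue $1/2$. Its revenue curve $q/(1+q)$ is concave and satisfies $\frac12-\frac q{1+q}\ge\frac18(1-q)^2$. So the distribution is MHR-like.

Pooling the low types with an equal mass of high types makes $1/2$ a monopoly price. Hence $\mathrm{OPT}$ is at least $C(1/2)+1/2$ per unit of low mass.

Let $\Delta$ be the least multiple of $h$ that is at least $\sqrt\delta$. Then $\Delta\le1/2$ and $\Delta\le2\max\{h,\sqrt\delta\}$. Put $b=1/2+\Delta$. The seller has correct beliefs about the high types. For the low types the seller believes
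$$\tilde q(p)=\max\{q(p),\,q(b)+\delta\}\ \text{ for }p\le b,\qquad\tilde q(p)=q(p)\ \text{ for }p>b.$$
This is a valid distribution because $1-q(b)\ge2\Delta\ge\delta$, and it is $\delta$-accurate.

Consider a nonzero segment with low mass $\ell$, high mass $g$ and posted price $p$. Clearly $p\ge1/2$. We claim that
$$g(1-p)\le\ell\Big(\frac12-\frac{\delta}{4\Delta}\Big). \tag{10}$$

- If $p=1$, the left side is zero.
- If $b\le p<1$, comparison with price 1 gives $g(1-p)\le\ell(1-p+\delta)\le\ell(\frac12-\Delta+\delta)$. Now use $\Delta-\delta\ge\frac34\Delta\ge\delta/(4\Delta)$.
- If $p<b$, then $\tilde q(p)=q(p)$, since otherwise $b$ would have the same believed sales and be strictly better. Comparison with $b$ gives $g(b-p)\le\ell(b-p-b\delta)$. So $g\le\ell(1-\delta/(2\Delta))$, and (10) follows from $1-p\le1/2$.

The segment's consumer surplus is therefore at most $\ell\big(C(1/2)+\frac12-\frac\delta{4\Delta}\big)$. Summing over segments, the loss is at least $\delta/(12\Delta)\ge\Phi/24$. ∎

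### 5.2 The instances for parts (b) and (c)

Let $V$ be odd. Let $w$ be a positive multiple of $h$ that is below a sufficiently small absolute constant.

The uniform distribution on $P$ has $q_0(p)=1+h-p$. For a price $a$ within $0.01$ of $2/3$, define
$$\beta_a(p)=\frac{w^2}{10}\Big(1-\frac{(p-a)^2}{w^2}\Big)_+^2 .$$
This function is $C^1$ and piecewise smooth, with $0\le\beta_a\le w^2/10$, $|\beta_a'|\le w/5$ and $|\beta_a''|\le4/5$. Each low type will have $q=q_0+\beta$. Here $\beta$ is a combination of one or two such bumps, with disjoint supports and coefficients in $[0,1]$.

**These distributions are MHR-like.** View $q$ as a function on the real interval $[h,1+h]$, where it decreases strictly from 1 to 0. The slope of the revenue curve is $dR/dq=p+q/q'$. Its derivative in $p$ is $2-qq''/(q')^2>0$, which gives (M1).

Put $r=(1+h)/2\in P$. Outside the bumps, $R(r)-R(p)=(p-r)^2=(q(p)-q(r))^2$. On the bumps $p-r\ge0.1$, and the same identities hold up to $O(w^2)$. This gives (M2). Finally, $q(r)=r>1/2$, $R(r)=r^2$ and $\mathbb E[v]\le r+w^2$, which give (M3) and (M4).

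**The surplus that a low type can support.** For a low type and $p\in P$, define
$$k(p)=\frac{R(p)-R(p+h)}h,\qquad J(p)=C(p)+(1-p)\,k(p).$$
For the uniform distribution, $k_0(p)=2p-1$ and $C_0(p)=(1-p)(1-p+h)/2$. Hence
$$J_0(p)=J^*-\tfrac32(p-p_0)^2,\qquad\text{where }\ p_0=\tfrac23-\tfrac h6,\quad J^*=\tfrac16\big(1+\tfrac h2\big)^2.$$
For the perturbed distributions, $|k-k_0|\le w$ and $0\le C-C_0\le w^2$. Also $R$ is concave in the price, because $R''=-2+2\beta'+p\beta''<0$.

Let $p_t$ be the random price offered to a buyer of low type $t$. We claim that every segmentation satisfies
$$\text{loss}\ \ge\ \frac1T\sum_{t\text{ low}}\mathbb E\big[\max J_t-J_t(p_t)\big]. \tag{11}$$

First, a maximizer $p$ of $J_t$ is close to $2/3$, so $0\le k_t(p)\le1$. Pool type $t$ with $k_t(p)$ times its mass of high types; there is enough high mass to do this for all $t$. The pooled revenue is concave and equal at $p$ and $p+h$, so $p$ is a monopoly price. Thus $\mathrm{OPT}\ge\frac1T\sum_t\max J_t$.

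Conversely, take a segment with low masses $y_t$, high mass $g$ and monopoly price $p$. If $p<1$, comparison with $p+h$ gives $g\le\sum_ty_tk_t(p)$. So the segment's consumer surplus is at most $\sum_ty_tJ_t(p)$. If $p=1$, both of these quantities are zero. Summing over segments proves (11).

**The segment nearly determines the price.** For a segment with low mass $\ell>0$ and high mass $g$, put $\hat p=(1+g/\ell)/2$. If its monopoly price $p$ lies strictly between $h$ and 1, then
$$\sum_ty_tk_t(p-h)\le g\le\sum_ty_tk_t(p).$$
Since $|k_t-k_0|\le w$ and $h\le w$, this implies
$$|\hat p-p|\le2w. \tag{12}$$
Let $\hat p_t$ be this statistic for the segment that receives a random buyer of type $t$. It is a randomized function of the samples alone, so it can serve as an estimator.

### 5.3 Fine grids: part (b)

Let $w$ be the largest multiple of $h$ not exceeding $1.1(\ln m/m)^{1/3}$. For large $m$ we have $w\ge\frac12(\ln m/m)^{1/3}$, even after the parity adjustment.

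Choose a set $\mathcal A$ of at least $w^{-1/2}/100$ prices, spaced $9w$ apart and all within $\sqrt w/20$ of $p_0$. Independently for each low type $t$, draw $a_t$ uniformly from $\mathcal A$ and set $q_t=q_0+\beta_{a_t}$.

Consider a type with parameter $a$. By telescoping,
$$\sum_{p\in P\cap[a,a+w)}h\,\big(k(p)-k_0(p)\big)=a\,\beta_a(a)=\frac{aw^2}{10}.$$
The sum has $w/h$ terms, so some price $p\in[a,a+w)$ has $k(p)-k_0(p)\ge0.06w$. This price satisfies $1-p\ge0.3$ and $|p-p_0|\le\sqrt w/15$. Therefore
$$\max J\ge J^*-\frac w{150}+0.018w\ge J^*+0.011w.$$
On the other hand, $J(p)\le J^*+w^2$ whenever $|p-a|>2w$. By (11) and (12),
$$\mathbb E[\text{loss}]\ge\frac{w}{100\,T}\sum_{t\text{ low}}\Pr\big[\,|\hat p_t-a_t|>4w\,\big]. \tag{13}$$

Fix $t$ and condition on the parameters of the other types. Let $\Pr_a$ be the law of the experiment when $a_t=a$, and let $\Pr_0$ be its law when type $t$ is uniform.

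The bump changes at most $2w/h$ point masses, each by at most $hw/5$. So the $\chi^2$-divergence of one sample from the uniform distribution is at most $2w^3/25\le w^3/12$. The likelihood ratio of $m$ samples therefore has second moment at most $e^{mw^3/12}\le m^{1/9}$ under $\Pr_0$.

The events $E_a=\{|\hat p_t-a|\le4w\}$, for $a\in\mathcal A$, are disjoint. Two applications of Cauchy–Schwarz give
$$\frac1{|\mathcal A|}\sum_a{\Pr}_a[E_a]\le\frac1{|\mathcal A|}\sum_a\sqrt{m^{1/9}\,{\Pr}_0[E_a]}\le\sqrt{\frac{m^{1/9}}{|\mathcal A|}} .$$
Since $|\mathcal A|=\Omega\big((m/\ln m)^{1/6}\big)$, the right side is at most $1/2$ for large $m$. By (13), the expected loss is at least $w/600$. Some fixed choice of the parameters has at least this expected loss. ∎

### 5.4 Coarse grids: part (c)

Take $w=h$, which is small because $V\ge V_0$. Let $a_1$ be a price nearest to $p_0$, and let $a_2=a_1+9h$. Consider $q=q_0+\theta_1\beta_{a_1}+\theta_2\beta_{a_2}$ with $\theta\in[0,1]^2$.

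On $P$, the bump $\beta_{a_i}$ equals $h^2/10$ at $a_i$ and vanishes elsewhere. So raising $\theta_i$ by $\sigma$ raises $J(a_i)$ by
$$\sigma\,a_i(1-a_i)\,h/10=\sigma\big(h/45+O(h^2)\big),$$
and raises every other $J(p)$ by at most $\sigma h^3/10$. Since $J_0(a_i)=J^*-O(h^2)$, there is $\bar\theta=\big(\frac12,\frac12+O(h)\big)$ for which $J(a_1)=J(a_2)=\max J$.

Put $\sigma=(16mh^3)^{-1/2}$, which is at most $1/4$ because $V^3\le m$. Independently for each low type, choose $i\in\{1,2\}$ uniformly and raise $\bar\theta_i$ by $\sigma$. Then $J(a_i)-J(p)\ge\sigma h/100$ for every $p\ne a_i$.

The two possible distributions differ in four point masses, each by $\sigma h^2/10$, and all point masses are at least $h/2$. Their $\chi^2$-divergence is therefore at most $\sigma^2h^3=1/(16m)$. So the laws of $m$ samples are within total variation distance $\frac12\sqrt{e^{1/16}-1}<\frac12$, and every test for $i$ errs with probability at least $1/4$.

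By (12), the test that outputs the index of the point $a_1$ or $a_2$ nearer to $\hat p_t$ is correct whenever $p_t=a_i$. Hence $\Pr[p_t\ne a_i]\ge1/4$. By (11), the expected loss is at least $\sigma h/1200=\Omega(\sqrt{V/m})$. ∎
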